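# A short proof of the polynomial kernel for Vertex Cover above 2LP − MM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kratsch proved that Vertex Cover has a randomized polynomial kernel for the parameter $\ell=k-(2LP-MM)$, by reducing it to the Kratsch–Wahlström kernel for the parameter $k-MM$. We give a short, elementary proof of this reduction. The main observation is that the relevant parts of all suitably normalized solutions are supports of vectors in one computable space of dimension at most $\ell+1$. The constraints then become cubic polynomials on that space, and Gaussian elimination discards most of them. In an optional last section, the same observation also replaces the Kratsch–Wahlström kernel. This gives a kernel with $O(\ell^{16})$ vertices from textbook facts alone.

## 1. Introduction

An instance $(G,k)$ of Vertex Cover asks whether $G$ has a vertex cover, or simply a *cover*, of size at most $k$. Let $MM(G)$ be the size of a maximum matching. Let $LP(G)$ be the minimum weight of a *fractional cover*, that is, of a vector $y\ge 0$ with $y_u+y_v\ge1$ for every edge $uv$. Garg and Philip [3] showed that every cover has size at least $2LP(G)-MM(G)$, and that the problem is fixed-parameter tractable in

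$$\ell=k-\bigl(2LP(G)-MM(G)\bigr)\in\mathbb N .$$

**Theorem 1 (Kratsch [8]).** *Vertex Cover parameterized by $\ell$ has a randomized polynomial kernelization with error probability exponentially small in the input size.*

### Previous work

Kratsch reduces $(G,k)$ to an instance $(G',k')$ with $k'-MM(G')=O(\ell^4)$. He then applies the following earlier result as a black box.

**Theorem KW (Kratsch and Wahlström [9]).** *Vertex Cover parameterized by $k-MM(G)$ has a randomized polynomial kernelization with error probability exponentially small in the input size.*

The explicit bound in [8] is an Almost 2-SAT instance with $O(\ell^{24})$ variables and size $O(\ell^{48})$, which must still be translated back to Vertex Cover.

I know of no other proof of Theorem 1. In related work, Hols and Kratsch [4] bound minimal blocking sets in further graph classes, and Meesum et al. [13] give an algebraic compression for the larger parameter $k-LP(G)$. Koana and Kumabe [7] recently derandomized the matroid framework of [9] using additional machinery. We do not address derandomization.

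### What is new

Sections 2 and 3 prove Theorem 1 with the same $O(\ell^4)$ bound and the same final use of Theorem KW as [8]. They use no lemma from [8]. The table shows what is replaced, with section numbers from the arXiv version of [8].

| In [8] | Here |
|---|---|
| Auxiliary digraph, dominant covers and closest cuts (§5); gammoids and representative sets (§7) | Hall's theorem and Gaussian elimination (Lemmas 1 and 2) |
| LP preprocessing, relaxed and nice decompositions, matched and unmatched components (§4, §6) | One explicit fractional cover, giving inequality (1) |
| Alternating-path analysis of critical sets (§3); the Garg–Philip algorithm as a subroutine | One 2-CNF formula (Lemma 4) |

Section 4 is optional. It shows that Lemmas 1 and 2 also make Theorem KW unnecessary, and it gives a smaller kernel.

**Theorem 2.** *The kernel in Theorem 1 can be chosen to have $O(\ell^{16})$ vertices.*

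### Ideas taken from elsewhere

The plan of deleting Gallai–Edmonds components, the notion of a tight cover, the bound of three on minimal obstructions, and marking in $\ell+1$ rounds are Kratsch's [8].

The null space in Lemma 1 is suggested by the duality between transversal matroids and strict gammoids [5, 12]. Related linear algebra for vertex covers appears in [10, 13]. Keeping a basis of low-degree polynomial constraints is the method of Jansen and Pieterse [6], which Wahlström [16] connects to representative sets. Closure of 2-SAT solutions under majority is classical.

Section 4 follows the outline of [9]: approximate, sparsify, bypass. Its approximation step is inspired by the local cut arguments of Ramanujan and Saurabh [15].

### Conventions and standard facts

We write $N(U)$ for the set of vertices with a neighbor in $U$. For disjoint sets $A,S$, we write $G[A,S]$ for the bipartite graph formed by the edges between them. The *support* of a vector is its set of nonzero coordinates.

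Throughout, $n\ge|V(G)|$ is the size of the original input, and $O(\ell^c)$ means $O((\ell+1)^c)$. We assume $k\le |V(G)|$, so $\ell\le n$. To *reject* is to output the no-instance $(K_4,2)$.

We use the theorems of Hall and König, and polynomial-time algorithms for matching, 2-SAT and linear algebra over $\mathbb Q$. We also use the following two facts.

* **Gallai–Edmonds** [11, Theorem 3.2.1]. One can find in polynomial time a set $A\subseteq V(G)$ with these properties. Every even component of $G-A$ has a perfect matching. Every odd component has a perfect matching after deleting any one of its vertices. Finally, $MM(G)=|A|+\sum_C\lfloor |C|/2\rfloor$, summed over the components $C$ of $G-A$.
* **Schwartz–Zippel.** A nonzero polynomial of degree at most $d$ vanishes with probability at most $d/r$ when its variables are chosen independently and uniformly from $\{1,\dots,r\}$.

## 2. Two lemmas

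Let $S$ be an independent set. Call a cover $X$ *$S$-lean* if

$$|N(U)\setminus X|>|U|\qquad\text{for every nonempty }U\subseteq X\cap S .$$

If $U$ violates this condition, then $(X\setminus U)\cup N(U)$ is a cover that is no larger and has fewer vertices in $S$. Repeating this exchange shows:

> **(L)** Every cover can be made $S$-lean without increasing its size and without removing any vertex outside $S$.

If $A$ is disjoint from $S$ and contains $N(S)$, then an $S$-lean cover of $G$ restricts to an $S$-lean cover of $G[A,S]$.

**Lemma 1 (supports).** *Let $H$ be a bipartite graph with sides $A,S$ and at most $n$ vertices. Let $M$ be a matching in $H$, and let $q\in\mathbb N$. In randomized polynomial time we can compute a subspace $K\subseteq\mathbb Q^A$ of dimension at most $q+1$ such that, with probability at least $1-4^{-n}$, the following holds. For every $S$-lean cover $X$ of $H$ with $|X|\le|M|+q$, some vector in $K$ has support exactly $A\setminus X$.*

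*Proof.* Add a set $T$ of $\max\{0,\,|A|-|M|-q-1\}$ new vertices, each adjacent to all of $A$. Form a matrix $P$ with rows $S\cup T$ and columns $A$. Its entries are $0$ on non-edges and independent uniform elements of $\{1,\dots,2^{5n}\}$ on edges. Let $K=\ker P$.

If the rows of a square submatrix can be perfectly matched to its columns, then its determinant is a nonzero polynomial of degree at most $n$ in the random entries. There are at most $4^n$ submatrices. Hence all such determinants are nonzero, except with probability at most $4^n n/2^{5n}\le4^{-n}$. Assume that they are.

The matching $M$ extends to a matching that also covers $T$. Therefore $\dim K\le|A|-|M|-|T|\le q+1$. (If an unlucky choice gives a larger dimension, return $\{0\}$ instead.)

Let $X$ be as in the statement, put $J=A\setminus X$, and fix $a\in J$. By leanness and Hall's theorem, $X\cap S$ can be matched into $J\setminus\{a\}$. The number of vertices of $J\setminus\{a\}$ left unused is

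$$|J|-1-|X\cap S|=|A|-|X|-1\ge|A|-|M|-q-1 .$$

This number is also nonnegative, so it is at least $|T|$. Thus all of $R=(X\cap S)\cup T$ can be matched into $J\setminus\{a\}$, and the submatrix $P[R,J\setminus\{a\}]$ has full row rank.

It follows that the rows in $R$ annihilate some vector $x$ with $x_a=1$ and support inside $J$. The other rows belong to $S\setminus X$. They are zero on $J$ because $X$ is a cover. So $x\in K$.

Take one such vector for each $a\in J$. A generic linear combination of them has support exactly $J$. ∎

For the second lemma, suppose we are given a subspace $K\subseteq\mathbb Q^m$ and a set of *items*. Each item has a list of monomials of degree at most three in the $m$ coordinates. A vector $x\in K$ *triggers* an item if some monomial on its list is nonzero at $x$.

**Lemma 2 (marking).** *Suppose that the listed monomials, viewed as functions on $K$, span a space of dimension at most $D$. Given $s\in\mathbb N$, we can mark at most $(s+1)D$ items in polynomial time so that every $x\in K$ that triggers at most $s$ marked items triggers no unmarked item.*

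*Proof.* Perform $s+1$ rounds. In each round, choose from the monomials of the currently unmarked items a basis of their span, as functions on $K$. For each basis element, mark one of these items that lists it. After substituting a linear parametrization of $K$ into the monomials, this is Gaussian elimination.

If $x$ triggers at most $s$ marked items, then in some round no item triggered by $x$ was marked. The basis of that round vanishes at $x$, and it spans the monomials of every item that is never marked. ∎

## 3. Proof of Theorem 1

**Proposition 3.** *In randomized polynomial time we can transform $(G,k)$ into an instance $(G',k')$ that is equivalent with probability at least $1-4^{-n}$ and satisfies*

$$k'-MM(G')\le \ell+(\ell+1)\binom{\ell+4}{3}.$$

### The decomposition

Let $A$ be the Gallai–Edmonds set of $G$. Let $S$ be the set of isolated vertices of $G-A$, and let $\mathcal C$ be the family of the other components of $G-A$. Let $M$ be a maximum matching of $H=G[A,S]$, and put

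$$h(C)=\lceil |C|/2\rceil,\qquad \beta=|M|+\sum_{C\in\mathcal C}h(C).$$

By König's theorem, $H$ has a cover $W$ of size $|M|$. Every edge of $G$ either avoids $S$ or belongs to $H$. Hence $\frac12(\mathbf 1_W+\mathbf 1_{V(G)\setminus S})$ is a fractional cover of $G$, and

$$2LP(G)\le|M|+|A|+\sum_{C\in\mathcal C}|C| .$$

Subtracting the Gallai–Edmonds formula for $MM(G)$ gives $2LP(G)-MM(G)\le\beta$. That is,

$$k\le\beta+\ell. \tag{1}$$

For $C\in\mathcal C$, call a cover of $G[C]$ *tight* if it has size $h(C)$. A set $J\subseteq A$ *blocks* $C$ if no tight cover of $G[C]$ contains $N(J)\cap C$. Supersets of blocking sets are blocking. If $G[C]$ has no tight cover, then the empty set blocks $C$.

**Lemma 4.** *Let $C\in\mathcal C$.*

*(a) Every cover of $G[C]$ has at least $h(C)$ vertices.*

*(b) Whether a given set blocks $C$ can be decided in polynomial time.*

*(c) Every inclusion-minimal set that blocks $C$ has at most three vertices.*

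*Proof.* For $w\in C$, let $M_w$ be a perfect matching of $G[C]$ if $|C|$ is even, and of $G[C]-w$ if $|C|$ is odd. A cover containing $w$ has at least $h(C)$ vertices, with equality exactly when it contains just one end of each edge of $M_w$. Since $G[C]$ has an edge, every cover contains some $w$. This proves (a).

It also shows that the tight covers containing $w$ are the solutions of the 2-CNF formula

$$\Phi_w=z_w\wedge\bigwedge_{uv\in E(G[C])}(z_u\vee z_v)\wedge\bigwedge_{uv\in M_w}(\neg z_u\vee\neg z_v).$$

To test whether $J$ blocks $C$, add unit clauses for $N(J)\cap C$ and try every $w$. This proves (b).

For (c), suppose a minimal blocking set $J$ contains distinct vertices $a_0,a_1,a_2,a_3$. By minimality, $a_0$ has a neighbor $w\in C$, and for $i=1,2,3$ some tight cover $X_i$ contains $N(J\setminus\{a_i\})\cap C$. All three covers contain $w$, so they satisfy $\Phi_w$.

Let $X$ consist of the vertices lying in at least two of the $X_i$. In each clause of $\Phi_w$, some literal is true in at least two of the three solutions, so $X$ satisfies $\Phi_w$. Each vertex of $N(J)\cap C$ is missing from at most one $X_i$, so it lies in $X$. Thus $J$ does not block $C$, a contradiction. ∎

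By (a), every cover of $G$ has size at least $\beta\ge 2LP(G)-MM(G)$. We reject if $k<\beta$.

### The reduction

1. Compute $K\subseteq\mathbb Q^A$ by Lemma 1, applied to $H$, $M$ and $q=\ell$.
2. Make each $C\in\mathcal C$ an item. It lists the monomial $\prod_{a\in J}x_a$ for every set $J$ of at most three vertices that blocks $C$. (The empty product is $1$.) Apply Lemma 2 with $s=\ell$.
3. Delete the unmarked components to obtain $G'$, and put $k'=k-\sum_{C\text{ unmarked}}h(C)$.

This takes polynomial time by Lemma 4(b). By Lemma 4(c), a vector triggers $C$ if and only if its support blocks $C$.

*Proof of Proposition 3.* On $K$, the monomials are polynomials of degree at most three in at most $\ell+1$ variables. So the number $c$ of marked components is at most $(\ell+1)\binom{\ell+4}{3}$. By (1),

$$k'\le|M|+\sum_{C\text{ marked}}h(C)+\ell. \tag{2}$$

Each marked component has a matching of size at least $h(C)-1$. Together with $M$, these matchings show that $k'-MM(G')\le\ell+c$.

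If $G$ has a cover of size at most $k$, then by Lemma 4(a) its restriction to $G'$ has size at most $k'$.

Conversely, assume that Lemma 1 succeeded, and let $X$ be a cover of $G'$ of size at most $k'$. By (L), we may take $X$ to be $S$-lean. It has at least $|M|$ vertices in $A\cup S$ and at least $h(C)$ vertices in each marked $C$. So (2) has two consequences:

* $X$ has at most $|M|+\ell$ vertices in $A\cup S$;
* $X\cap C$ is tight for all but at most $\ell$ marked components $C$.

By the first, some $x\in K$ has support $J=A\setminus X$. For each marked $C$, the set $X\cap C$ contains $N(J)\cap C$. So by the second, $J$ blocks at most $\ell$ marked components. Lemma 2, applied to $x$, now shows that $J$ blocks no unmarked component.

For each unmarked $C$, add to $X$ a tight cover of $G[C]$ that contains $N(J)\cap C$. Every edge leaving $C$ ends in $J$ or in $A\cap X$, so the result covers $G$. Its size is at most $k$. ∎

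*Proof of Theorem 1.* Apply Proposition 3, and reject if $k'<MM(G')$. Otherwise add $n$ isolated vertices to $G'$ and apply Theorem KW. The padding leaves $k'-MM(G')$ unchanged and ensures that the error is exponentially small in $n$.

The output $(G^*,k^*)$ has size polynomial in $\ell$, and we may assume $k^*\le|V(G^*)|$. Its parameter $k^*-(2LP(G^*)-MM(G^*))$ is at most $k^*$. If this parameter is negative, the output is a no-instance and we reject. ∎

## 4. Removing the black box

We now prove Theorem 2, and hence Theorem 1 again, without Theorem KW. We need three more textbook facts:

* Linear programs can be solved in polynomial time.
* The vertices of the polyhedron of fractional covers have all coordinates in $\{0,\frac12,1\}$ [14].
* Any instance $(G,k)$ can be reduced in polynomial time to an equivalent one with at most $2k$ vertices and budget at most $k$ [1, 14]; see also [2, Chapter 2].

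### An approximate solution

**Lemma 5.** *Given a graph $G$, a matching $M$ and $p\in\mathbb N$, we can compute in polynomial time an independent set $I$ with the following property. If $G$ has a cover of size at most $|M|+p$, then $I$ meets all but at most $p(4p+1)$ edges of $M$.*

*Proof.* Discard the unmatched vertices, and write $\bar w$ for the partner of $w$ in $M$. Starting from $I=\emptyset$, we repeatedly delete edges of $M$ together with their ends. Below, $G$ and $M$ denote what currently remains.

Call a vertex set *feasible* if some fractional cover of weight at most $|M|+p$ vanishes on it. Feasibility is a linear program, and feasible sets are independent. The fractional covers vanishing on a given set form a face of the polyhedron, so every feasible set has a half-integral witness.

For each vertex $v$, define a set $J_v$ as follows. If $\{v\}$ is infeasible, let $J_v=\emptyset$. Otherwise start with $J_v=\{v\}$, and as long as possible add a new vertex $w$ such that $\bar w\in N(J_v)$ and $J_v\cup\{w\}$ is feasible. Let $F_v$ be the set of edges of $M$ that meet $N(J_v)$ but not $J_v$.

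We claim that $|F_v|\le2p$. This is clear if $J_v=\emptyset$. Otherwise let $y$ be a half-integral witness for $J_v$. If $w\bar w\in F_v$ with $\bar w\in N(J_v)$, then $y_{\bar w}=1$. Also $y_w\ge\frac12$, since $w$ could not be added. Every other edge of $M$ has weight at least $1$, so $|M|+|F_v|/2\le|M|+p$. This proves the claim.

While $M\neq\emptyset$, compute these sets and perform one of two steps.

* **(i)** If some $v$ has $J_v\ne\emptyset$ and $F_v=\emptyset$, add $J_v$ to $I$ and delete the edges of $M$ that meet $N(J_v)$. All of them meet $I$.
* **(ii)** Otherwise pick $uv\in M$ and add $J_u\cup(J_v\setminus N(J_u))$ to $I$. Delete $uv$ and the edges of $M$ that meet $N(J_u)\cup N(J_v)$.

In either step, the added set is independent and is deleted along with all its neighbors. So $I$ stays independent.

In step (ii), a deleted edge that meets $N(J_u)$ either meets $J_u$ or lies in $F_u$. Any other deleted edge meets $J_v\setminus N(J_u)$, lies in $F_v$, or equals $uv$. So at most $4p+1$ of the deleted edges miss $I$.

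Now let $X$ be a cover of the initial graph of size at most $|M|+p$. Call a matching edge *double* if both its ends lie in $X$. There are at most $p$ double edges. Hence, at every stage, the restriction of $X$ witnesses that every set disjoint from $X$ is feasible. It remains to show that each step (ii) deletes a double edge.

Suppose that one does not. Then $uv$ is not double, and by symmetry of the deleted set we may assume $u\notin X$. In particular, $J_u\neq\emptyset$. Whenever $\bar w$ has a neighbor in $J_u\setminus X$, we have $\bar w\in X$. The edge $w\bar w$ is deleted in this step and so is not double, which gives $w\notin X$.

By induction along its construction, $J_u$ is therefore disjoint from $X$. By the same observation, an edge of $F_u$ would supply a further vertex $w\notin X$ that could be added to $J_u$. So $F_u=\emptyset$, and step (i) was applicable, a contradiction. ∎

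### Shrinking the budget

**Proposition 6.** *Suppose we are given an instance $(G,k)$ with at most $n$ vertices, an independent set $S$, and a matching $M$ all of whose edges meet $S$. Suppose $q=k-|M|\ge0$. In randomized polynomial time we can compute an instance with budget $O((q+1)^4)$ that is equivalent except with probability at most $(n+3)4^{-n}$.*

*Proof.* Put $A=V(G)\setminus S$. We call Lemma 1 at most $n+3$ times, each time with fresh randomness. Assume that all calls succeed.

**Step 1: few edges inside $A$.** Compute $K$ by Lemma 1 for $G[A,S]$, $M$ and $q$. Make each edge $ab$ inside $A$ an item with the single monomial $x_ax_b$. Apply Lemma 2 with $s=0$ and $D=(q+1)^2$, and delete the unmarked edges.

Suppose the new graph has a cover $X$ of size at most $k$. Take it $S$-lean. A vector of $K$ with support $A\setminus X$ triggers no marked edge, and hence no deleted edge. So $X$ also covers the deleted edges, and the instances are equivalent.

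Let $Z$ be the set of ends of the remaining edges inside $A$, and let $B=A\setminus Z$. Then $|Z|\le2(q+1)^2$ and $N(B)\subseteq S$.

**Step 2: few edges in $M$.** Let $M_0$ consist of the edges of $M$ that avoid $Z$, so that $k\le|M_0|+q+|Z|$. Compute $K\subseteq\mathbb Q^A$ as in Step 1. Also compute $K'\subseteq\mathbb Q^S$ by Lemma 1, with $(S,B,M_0,q+|Z|)$ in place of $(A,S,M,q)$.

Make each edge $uv\in M_0$, where $u\in S$ and $v\in B$, an item with the monomials

$$x_ay_b\qquad(a\in N(u),\ b\in N(v)).$$

These are bilinear forms on $K\times K'$. So we can apply Lemma 2 to that space with $D=(q+1)(q+|Z|+1)$ and $s=q$.

*Claim. If $(G,k)$ is a yes-instance and $uv\in M_0$ is unmarked, then some cover of size at most $k$ omits $u$ or $v$.*

Take an $S$-lean cover $X$ of size at most $k$. By (L), there is a $B$-lean cover $Y$ of size at most $k$ with $X\cap S\subseteq Y$. Choose $x\in K$ with support $A\setminus X$ and $y\in K'$ with support $S\setminus Y$.

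Since $X$ is an $S$-lean cover, a vertex of $S$ lies in $X$ if and only if it has a neighbor outside $X$. The same holds for $B$ and $Y$. Thus $(x,y)$ triggers exactly the items whose $S$-end is in $X$ and whose $B$-end is in $Y$.

Such edges have both ends in $Y$, so there are at most $|Y|-|M|\le q$ of them. By Lemma 2, $uv$ is not triggered. Hence $u\notin X$ or $v\notin Y$, which proves the claim.

If there is an unmarked edge $uv\in M_0$, *bypass* it. That is, join every vertex of $N(u)\setminus\{v\}$ to every vertex of $N(v)\setminus\{u\}$, delete $u$ and $v$, and decrease $k$ by one. This preserves the answer:

* A cover of the old graph that omits $u$ contains $N(u)$. Removing $v$ from it gives a cover of the new graph. The case where it omits $v$ is symmetric.
* A cover of the new graph contains all of $N(u)\setminus\{v\}$ or all of $N(v)\setminus\{u\}$. Adding $v$ or $u$, respectively, gives a cover of the old graph.

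All new edges run between $A$ and $S$, and both $k$ and $|M|$ drop by one. So the setting is preserved, with the same $q$ and $Z$. Repeat Step 2 from scratch until all of $M_0$ is marked. This takes at most $n/2+1$ executions, and at the end

$$k\le|M_0|+|Z|+q\le(q+1)^2(q+|Z|+1)+|Z|+q=O((q+1)^4).\qquad∎$$

### Proof of Theorem 2

Run the reduction of Section 3, and keep its notation. It leaves $c=O(\ell^4)$ components of $\mathcal C$.

For each such component $C$, take a maximum matching $M_C$ of $G[C]$. Compute an independent set $I_C\subseteq C$ by Lemma 5, using $p=1$ if $G[C]$ has a tight cover and $p=\ell+1$ otherwise. Lemma 4(b) decides which case applies.

The set $S'=S\cup\bigcup_C I_C$ is independent. Let $M'$ consist of the edges of $M\cup\bigcup_C M_C$ that meet $S'$. It includes all of $M$.

Suppose $(G',k')$ is a yes-instance. By (2), each remaining $G[C]$ has a cover of size at most $h(C)+\ell\le|M_C|+\ell+1$, and at most $\ell$ of them have no tight cover. So (2) and Lemma 5 give

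$$0\le k'-|M'|\le(\ell+c)+5c+\ell(\ell+1)(4\ell+5)=O(\ell^4).$$

Reject if $k'-|M'|$ lies outside this range. Otherwise apply Proposition 6 to $(G',k')$, $S'$ and $M'$. The budget becomes $O(\ell^{16})$, and the classical $2k$-vertex kernel then leaves $O(\ell^{16})$ vertices.

As before, the output parameter is at most the output budget, and we reject if it is negative. The total error probability is at most $(n+4)4^{-n}$. ∎
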